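# Hawking radiation from Lifshitz black holes beyond z=1 and z=3

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunneling description of Hawking radiation is extended from the $z=1$ and $z=3$ black holes of new massive gravity to a continuum of dynamical exponents. We prove that the vacuum theory has static asymptotically Lifshitz black holes for every $1<z\le(3+\sqrt5)/2$ and every $z>2+\sqrt3$. They have positive entropy and satisfy the first law with $M=TS/(z+1)$. Their Hamilton-Jacobi tunneling rate is $\Gamma\sim\exp(\Delta S)$, with $\Delta S=S[(1-\omega/M)^{1/(z+1)}-1]$. The same formula holds at $z=3$, where it replaces the rate $\exp(\Delta S/2)$ reported earlier.

## 1. Introduction

Bekenstein assigned an entropy to black holes [1], and Hawking showed that they radiate [2]. Parikh and Wilczek described the emission as tunneling with energy conservation and found the rate $\exp(\Delta S)$, where $\Delta S$ is the change of black hole entropy [3]. Lepe and Merello [4] applied this idea to the $z=3$ Lifshitz black hole [5] of new massive gravity (NMG) [6]. They obtained $\exp(\Delta S/2)$ and proposed that the factor $1/2$ signals a failure of the Area/4-law. They also noted that a consistent thermodynamics was missing for $z\neq1,3$.

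It is known that $\exp(\Delta S)$ follows from the first law without use of the area law [7]. The obstacle at other exponents is the absence of black holes. NMG has Lifshitz vacua for generic $z$, but to our knowledge its only known static Lifshitz black holes have $z=1$ or $z=3$. These are the only possibilities in the Kerr-Schild class [8], a result that has been quoted as excluding all other exponents [9].

We prove that black holes exist outside that class, for all $z>1$ except in a window around $z=3$, and we compute their tunneling rate. The proof is a topological shooting argument. The closest precedent is the numerical construction of Lifshitz black holes in four-dimensional Einstein-Weyl gravity [10].

Section 2 constructs the black holes and their thermodynamics. Section 3 gives the tunneling rate, and Section 4 discusses the results. We set $\hbar$, the speed of light and the Lifshitz radius equal to one.

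## 2. Lifshitz black holes

The NMG action, with the couplings that admit a Lifshitz vacuum of exponent $z$ [5], is

$$
I_g=-\alpha\int d^3x\sqrt{-g}\left[K+\frac c2(R-2\lambda)\right],\qquad K=R_{\mu\nu}R^{\mu\nu}-\frac38R^2, \tag{1}
$$

$$
c=-2m^2=z^2-3z+1,\qquad -2\lambda=c+4z .
$$

Here $\alpha=1/(16\pi Gm^2)$, and we take $\alpha>0$. For $c>0$ this means $G<0$, as is already required at $z=3$ [9]. At $c=0$, (1) is the purely quadratic massless limit of NMG. Put

$$
\sigma=z-1,\qquad z_-=\frac{3+\sqrt5}{2}\approx2.618,\qquad z_+=2+\sqrt3\approx3.732 .
$$

**Theorem.** *Let $1<z\le z_-$ or $z>z_+$. For every $r_+>0$, the theory (1) has a solution*

$$
ds^2=-r^{2z}F(r)\,dt^2+\frac{dr^2}{r^2H(r)}+r^2d\varphi^2 \tag{2}
$$

*with an analytic bifurcate Killing horizon at $r=r_+$. The functions $F$ and $H$ depend only on $r/r_+$, are analytic and positive for $r>r_+$, and equal $1+O(r^{-(z+1)})$ at infinity. The Wald entropy is positive.*

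The proof occupies Sections 2.1–2.6.

### 2.1 The static equations

Write $ds^2=-a^2dt^2+d\rho^2+r^2d\varphi^2$, with a prime for $d/d\rho$. Define

$$
p=\frac{a'}a,\quad q=\frac{r'}r,\quad \theta=p+q,\quad s=p-q,\quad C=pq,
$$
$$
D=\frac{a''}a-\frac{r''}r=s'+\theta s,\qquad E=\theta'+s^2,
$$
$$
y=C-c,\qquad J=y+2c,\qquad U=y^2+4zc .
$$

Then $R=-2E-6C$ and $K=\frac12D^2-CE-\frac32C^2$. The trace of the field equations is $K=m^2(6\lambda-R)$ [5], which reads

$$
2yE=D^2-3U. \tag{3}
$$

Up to a total derivative, the integrand of (1) is $ar\mathcal L$, where

$$
\mathcal L=\tfrac12s'^2+\tfrac12\theta ss'+\tfrac3{16}\theta^2s^2+\tfrac5{32}s^4-\tfrac1{96}\theta^4+\tfrac c4(\theta^2-s^2)+\tfrac12c^2+2zc .
$$

Let $P=2[\mathcal L_s-(\mathcal L_{s'})'-\theta\mathcal L_{s'}]$. Variation of $\ln(a/r)$ gives

$$
P=s(E-J)-2D',\qquad Q\equiv arP=\text{const}. \tag{4}
$$

Restoring a radial lapse and varying it gives $sP=2(\mathcal L-\theta\mathcal L_\theta-s'\mathcal L_{s'})$, that is,

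$$
sP=U-Js^2-Ds'. \tag{5}
$$

Equations (3)–(5) are three independent combinations of the three diagonal field equations. The others vanish by symmetry. For $s>0$ and $y\ne0$ they reduce to

$$
s'=D-\theta s,\qquad 2y'=\theta E-sD,\qquad 2sD'=s^2E-U+Ds', \tag{6}
$$

with $\theta=\sqrt{s^2+4C}$ and $E$ given by (3).

Conversely, take a solution of (6) and define $P$ by (5). The first equation in (4) is then immediate. Differentiating (5) gives $(sP)'=(D-2\theta s)P$, that is, $P'=-\theta P$. So (6) is equivalent to the field equations, and the sign of $P$ is preserved.

With $\nu=s/\theta$, we shall use the following consequences of (3)–(6):

$$
4yy'=\theta(D^2-2\nu yD-3U),\qquad \theta y'=sD'+JE-U. \tag{7}
$$

As a check, the black hole of [5] has $F=H=1-r_+^2/r^2$, $y=2H$ and $D=6+2H$. It satisfies these equations with $Q=4r_+^4$.

### 2.2 The horizon and infinity

**The horizon.** Use $x=1/s^2$ as the independent variable and put $h=\sqrt{1+4Cx}$. Then (6) becomes

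$$
4x(h-Dx)\frac{dy}{dx}=hE-D,\qquad 4x(h-Dx)\frac{dD}{dx}=E-hD+x(D^2-U).
$$

Regularity at $x=0$ requires $E=D$, or

$$
D_0=y_0+w,\qquad w^2=4y_0^2+12zc. \tag{8}
$$

The system has the form $x\,dY/dx=f(x,Y)$, with $f$ analytic and $f(0,Y_0)=0$. The eigenvalues of $\partial_Yf$ at that point are $0$ and $-1$. Since neither is a positive integer, the Briot-Bouquet theorem gives a unique analytic solution through $Y_0$, depending analytically on the data. Its first Taylor coefficients in $x$ are

$$
y_1=\frac{D_0}{48y_0}\big[12C_0y_0+(D_0-y_0)(D_0+y_0-6C_0)\big],\qquad
D_1=y_1+\frac{D_0}{6}(D_0+y_0-6C_0). \tag{9}
$$

The equation $(1/s)'=h-Dx$ makes $1/s$ an odd analytic function of $\rho$ with unit slope at $\rho=0$. Hence $a=\kappa\rho+\dots$ is odd and $r=r_+(1+\frac12C_0\rho^2+\dots)$ is even. This is an analytic bifurcate horizon with surface gravity $\kappa$. Equation (5) gives

$$
Q=\kappa r_+(w-2c). \tag{10}
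$$

**Infinity.** The Lifshitz vacuum is the equilibrium $L$ of (6) given by

$$
s=\sigma,\qquad y=y_L=z-c,\qquad D=D_L=z^2-1 .
$$

At $L$ we have $C=z$, $\theta=z+1$, $E=J=\sigma^2$, $U=\sigma^4$ and $P=0$.

One eigenvalue of the linearization is $-\theta$, with eigenvector

$$
\delta s=\frac{\delta P}{2\sigma^2},\qquad \delta y=-\sigma\,\delta s,\qquad \delta D=-\frac{\sigma^2}{\theta}\,\delta s .
$$

On the plane $\delta P=0$, with $W=2y_L-\sigma^2$,

$$
\delta s'=-\frac{2\sigma^2}{\theta}\delta s+\frac{W}{\theta\sigma}\delta y,\qquad
\delta y'=\sigma^3\Big(\frac\theta{y_L}+\frac1\theta\Big)\delta s-\frac{\theta^2+W}{2\theta}\delta y .
$$

This matrix has trace $-\theta$ and determinant $2c\sigma^2/y_L$. For $z>1$, the determinant is negative exactly when $z<z_-$ or $z>z_+$. In those ranges one of its eigenvalues is positive and the other is less than $-\theta$.

By the stable manifold theorem [11], any orbit tending to $L$ therefore differs from it by a multiple of $e^{-\theta\rho}$ times the eigenvector above, up to $o(e^{-\theta\rho})$. For that eigenvector, $\delta p=\delta s/\theta$ and $\delta q=-z\,\delta s/\theta$. Now $H=q^2$ and $d\ln F/d\ln r=2(p/q-z)$. After normalizing $t$ we obtain

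$$
F=1-\frac{(z^2+1)\,Q}{(z^2-1)^2\,r^{z+1}}+o(r^{-z-1}),\qquad
H=1-\frac{z\,Q}{\sigma^2(z+1)\,r^{z+1}}+o(r^{-z-1}). \tag{11}
$$

For $Q\neq0$ we have $F\ne H$, so these metrics lie outside the class studied in [8].

It remains to find horizon data with $w>2c$ whose orbit has $C>0$ and tends to $L$. Both ranges of $z$ use the following fact.

**Lemma.** *Let $1<z<z_-$ or $z>z_+$. If $y=y_L$, $s>\sigma$, $D>0$ and $y'=0$ at some point, then $y''>0$ there. If $y_0=y_L$ and $D_0>0$, then $y_1>0$.*

*Proof.* At any point with $y'=0$ we have $E=\nu D$ and $3U=D^2-2\nu yD$. Equations (6) then give

$$
2y''=D[4C\nu-(1-\nu^2)D]+\Big(\frac{D}{\nu y}-1\Big)sD',\qquad 3sD'=D(D+\nu y-6\nu C).
$$

With $d=D/\nu$, this is

$$
y''=\frac{\nu D}{6y}\,\mathcal G,\qquad \mathcal G=12Cy-3(1-\nu^2)yd+(d-y)(d+y-6C). \tag{12}
$$

At $\nu=1$, $\mathcal G$ is the bracket in (9).

Now take $y=y_L$ and put $e=d-2y_L$. Then $\nu^2de=3\sigma^4$, so $e>0$. Using $2C=y_L+\sigma^2$, we find

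$$
\frac{\mathcal G}{y_L}=(3\sigma^2-e)\Big(2+\frac{3\sigma^2}{e}-\frac e{y_L}\Big).
$$

Since $\nu>\sigma/(z+1)$, we have $de<3\sigma^2(z+1)^2$. If $e\ge3\sigma^2$, then $d\ge3\sigma^2+2y_L=(z+1)^2$, a contradiction. So the first factor is positive.

For $z>z_+$, the second factor is positive because $y_L<0$. For $z<z_-$, it is positive because $y_L=\sigma^2-2c>\sigma^2$, so that $e/y_L<3$. Taking $\nu=1$ proves the statement about $y_1$. ∎

### 2.3 The range $1<z<z_-$

Put $k=-c=z-\sigma^2$, so that $0<k<z$. The horizon data are

$$
y_0=\sqrt{3zk+w^2/4},\qquad -2k\le w<w_1 ,
$$

where $w_1>2k$ is the value at which $y_0=y_L$. These data have $y_0<y_L$ and $D_0>0$. By (10), $P\ge0$, with $P\equiv0$ only for $w=-2k$. We follow each orbit as long as

$$
s>\sigma,\qquad y<y_L. \tag{13}
$$

**Bounds.** If $k<y\le\sqrt{3zk}$, then $\nu<1$ and (7) gives $4yy'>\theta(12zk-4y^2)\ge0$. Hence $y\ge\sqrt{3zk}>k$ along the orbit, and $C>0$.

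The quadratic in (7) vanishes at $L$ and is negative at $D=0$, $y=y_L$. It follows that

$$
y'<0\quad\text{if}\quad y=y_L,\quad s\ge\sigma,\quad 0\le D<D_L. \tag{14}
$$

An orbit therefore cannot arrive at the corner $s=\sigma$, $y=y_L$ with $D\ge0$ and $s'\le0$. Indeed, $D=D_L$ is the equilibrium, and $D<D_L$ contradicts (14).

We claim that $D>0$ and $s'<0$ up to and including any exit from (13). Both hold near the horizon. At a first failure $Ds'=0$, so (5) gives

$$
0\le U-Js^2=(y-y_L)(y+2k)-(y-2k)(s^2-\sigma^2). \tag{15}
$$

Away from the corner, this forces $y<2k$. Then $U<y^2-4k^2<0$, and (15) gives $s^2>2k+y>2y$.

If $D=0$, then $2sD'=-U(1+3s^2/2y)>0$, which is impossible at a first zero.

If $s'=0$, then

$$
4yss''=s^4(4k-s^2)+U(3s^2-2y)<0. \tag{16}
$$

The inequality is clear for $s^2\ge4k$. Otherwise, use $4k-s^2<2k-y$, $-U>(2k-y)(2k+y)$ and $(2k+y)(3s^2-2y)>\frac12s^2\cdot2s^2$. But $s''<0$ is impossible at a first zero of $s'$. This proves the claim.

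Thus $s$ decreases and $0<D<\theta s$, so the orbit cannot become singular inside (13). It has three possible fates:

- It crosses $s=\sigma$ with $s'<0$ and $y<y_L$.
- It crosses $y=y_L$ with $s>\sigma$. Here $y'>0$, because the Lemma excludes a tangency from below.
- It stays in (13) for all $\rho$.

**Orbits that stay tend to $L$.** On such an orbit $s$ is monotone and bounded, with bounded derivatives. Hence $s'\to0$ and $s''\to0$. Also $P\to0$, since $\theta>\sigma$. Every limit point therefore satisfies (15) with equality. By (16) it must lie at the corner, and $s'=0$ makes it $L$.

**Shooting.** Both kinds of exit are transversal, so they define disjoint, relatively open subsets of $[-2k,w_1)$. By the Lemma, $y_1>0$ at $w=w_1$. Hence all $w$ close to $w_1$ exit through $y=y_L$.

At $w=-2k$ we have $P\equiv0$ and

$$
D_0=y_0-2k=\frac{3k\sigma^2}{y_0+2k}<D_L .
$$

Equation (9) gives

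$$
y_1=\frac{C_0D_0(3y_0+2k)}{12y_0}>0,\qquad D_1=-\frac{C_0D_0(5y_0-2k)}{12y_0}<0 .
$$

So this orbit starts with $y>y_0$ and $D<D_0$, and these inequalities persist:

- At $y=y_0$ with $0<D\le D_0<y_0$, we have $E\ge D$, so $y'>0$.
- At $D=D_0$ with $y>y_0$, we have $2D'=s(E-J)<0$, because $E-J$ decreases with $y$ and vanishes at the horizon data.

Since $D<D_0<D_L$, the orbit cannot tend to $L$. By (14) it cannot reach $y=y_L$. It therefore exits through $s=\sigma$.

Both open sets are nonempty, so they cannot cover the interval. Some $w>-2k=2c$ belongs to neither, and its orbit tends to $L$.

### 2.4 The range $z>z_+$

Now $c>z$. Put $n=-y=c-C$ and $n_L=c-z$. The horizon data are

$$
0\le C_0\le z,\qquad w=2\sqrt{y_0^2+3zc}.
$$

Since $w^2/4-c^2=C_0^2-2cC_0+3zc>0$, we have $w>2c$ and $P>0$. For $0<C_0<z$, we follow the orbit as long as

$$
0<C<z,\qquad D<D_L. \tag{17}
$$

**Bounds.** The function $2n(E-D)=3U-D^2-2nD$ decreases with $D>0$ and vanishes at the horizon data. At $D=\sigma^2$ it equals

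$$
2\sigma^2(z+C)+3(n^2-n_L^2)>0. \tag{18}
$$

At $D=D_L$ it is convex in $n$. Its values at $n=n_L$ and $n=c$ are $2n_L(\sigma^2-D_L)$ and $-(z^2+12z-4)$, both negative. Hence $\sigma^2<D_0<D_L$.

Define $s_m>0$ by $s_m^2(s_m^2+4z)=\sigma^4=(c+z)^2$. For $0\le C\le z$,

$$
s_m^2>\frac{2c}3,\qquad s_m^2>\frac{2Cn}{z+C}.
$$

The first inequality reduces to $5c^2-6cz+9z^2>0$. For the second, call its right side $u$. Then $u\le n$ and $4zu\le2n(z+C)$, so $u(u+4z)<(n+z+C)^2=\sigma^4$.

At $D=\sigma^2$ and $s\ge s_m$, equations (6) and (18), together with $s(\theta-s)\le2C$, give

$$
2sD'\ge\sigma^2\Big[\frac{s^2(z+C)}n-2C\Big]+(n^2-n_L^2)\Big(\frac{3s^2}{2n}-1\Big)>0 .
$$

At $s=s_m$ and $D>\sigma^2$, we have $s'>0$. So $D>\sigma^2$ and $s>s_m$ persist. Also $s'\le D_L-s^2$. The orbit therefore cannot become singular inside (17).

**Exits.** The corner $C=z$, $D=D_L$ cannot be reached. There $y'<0$ if $s>\sigma$, and $2D'=-P<0$ if $s<\sigma$, while $s=\sigma$ is the equilibrium. Every other exit is transversal, as we now show.

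(i) Suppose $C=z$, $D<D_L$ and $y'=0$. Then $D^2+2\nu n_LD=3\sigma^4$, which forces $\nu>\sigma/(z+1)$, that is, $s>\sigma$. The Lemma gives $y''>0$, which is impossible on arrival from below.

(ii) Suppose $C=0$ and $y'=0$. Then (12) gives $y''=-D(D^2-c^2)/(6c)<0$, since $D>\sigma^2>c$. This is impossible on arrival from above.

(iii) Suppose $D=D_L$, $n>n_L$ and $D'=0$. By (4), $E-J=P/s>0$, and differentiating (4) gives

$$
2D''=D(E-J)-s\,(4-E/n)\,y'. \tag{19}
$$

Write

$$
\Phi\equiv2n(E-J)=g(n)-D^2,\qquad g(n)=5n^2-4cn+12zc,\qquad g(n_L)=D_L^2 .
$$

By convexity, $g_n\ge\Phi/(n-n_L)>\Phi/n$. Hence $4n-E=\frac12(g_n-\Phi/n)>0$.

By (7), $\theta y'=Z\equiv JE-U$. Regard $Z$ as a function of $n$ at $D=D_L$, so that $Z(n_L)=0$. Where $E\le J$ and $n>n_L$,

$$
Z\le J^2-U=-4c(n-n_L)<0. \tag{20}
$$

Where $E\ge J$,

$$
Z_n=6c-5n-\frac{2cE}{n}\le-\frac{4(c-n)^2+n^2}{n}<0 .
$$

So $Z$ is strictly decreasing wherever it is nonnegative, and hence $Z<0$ for $n>n_L$. Thus $y'<0$, and (19) gives $D''>0$. This is impossible on arrival from below.

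**Shooting.** Exit through $C=z$ and exit through $\{C=0\}\cup\{D=D_L\}$ define disjoint open subsets of $0<C_0<z$. The first contains all $C_0$ close to $z$, by the Lemma. The second contains all small $C_0$, because (9) gives $y_1<0$ at $C_0=0$. Hence some orbit stays in (17) for all $\rho$.

**This orbit tends to $L$.** Its limit set $\Lambda$ is compact and invariant, and $P=0$ on it. On $\Lambda$,

$$
D'=\frac{s\Phi}{4n},\qquad \Phi'=g_n\,n'-\frac{sD}{2n}\,\Phi .
$$

The bound (20) holds for any $D$. Together with (7), it gives

$$
n'>0\quad\text{wherever}\quad\Phi\le0\ \text{ and }\ n>n_L. \tag{21}
$$

Let $(n_*,D_*)$ be a point of $\Lambda$ at which $D$ is minimal. There $\Phi=0$. Suppose that $n_*>n_L$. Then $D''\ge0$ and (21) imply $g_n(n_*)\ge0$.

Every point of $\Lambda$ with $n=n_*$ has $\Phi\le0$. By (21), the forward orbit of our point therefore stays in $n>n_*$, where $g_n>0$. Along it $\Phi'>0$ whenever $\Phi\le0$, so $D$ is eventually monotone.

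On the limit set of this forward orbit, $D$ is constant and $\Phi=0$. Hence $n$ is constant along its orbits, with $n\ge n_*>n_L$. This contradicts (21).

So $n_*=n_L$ and $D_*=D_L$. Then $D\equiv D_L$ and $\Phi\equiv0$ on $\Lambda$, and (21) forces $n\equiv n_L$. Finally, $y'=0$ gives $s=\sigma$. Thus $\Lambda=\{L\}$.

### 2.5 The massless point $z=z_-$

At $c=0$ the solution reduces to elementary quadratures:

$$
y=z-\frac12+\frac H2,\qquad r\frac{dH}{dr}=\frac{2(y-zH)(y-H/z)}{y},\qquad \frac{d\ln a}{d\ln r}=\frac yH. \tag{22}
$$

Using $z+1/z=3$, these equations give

$$
s'=y-s^2,\qquad D=3y-2H,\qquad E=s^2+\frac{(q-s)(s^2-y)}{p},
$$

and substitution verifies (3) and (6).

The function $H$ increases from $0$ to $1$. At $H=1$ the right side of its equation has a simple zero with slope $-(z+1)$, which gives the stated falloff. At $H=0$, $q'$ is a positive even analytic function of $q$, so the horizon is regular. Its parameter is $w=2z-1>0$.

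### 2.6 Thermodynamics

Fix one of the orbits found above. The rescaling $(a,r)\to(\mu^za,\mu r)$ preserves the equations and the normalization $F(\infty)=1$. It generates a family with arbitrary $r_+$, fixed $w$, and

$$
T=\frac{\kappa}{2\pi}\propto r_+^z .
$$

In this geometry, Wald's entropy [12] is $-2\pi\,\mathrm{Area}$ times the derivative of the Lagrangian with respect to $a''/a$, at fixed $r''/r$ and $C$. For (1) that derivative is $-\alpha(D-J)$. Hence

$$
S=4\pi^2\alpha\,(w-2c)\,r_+>0,\qquad TS=2\pi\alpha Q. \tag{23}
$$

This completes the proof of the Theorem. ∎

We define the mass by the Iyer-Wald surface charge of $\partial_t$ [12]. For a stationary variation solving the linearized equations, the variation of this charge is the same on every circle around the horizon and equals $T\delta S$. Integrating along the family, with $M\to0$ as $r_+\to0$, gives

$$
dM=T\,dS,\qquad M=\frac{TS}{z+1}=\frac{2\pi\alpha Q}{z+1}\propto r_+^{z+1}. \tag{24}
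$$

By (11), for $c\ne0$ this mass can be read from the leading falloff of the metric. The use of a scaling charge such as $Q$ to obtain a Smarr relation is standard [10,13].

For the $z=3$ black hole, $c=1$ and $w=6$. With $\alpha=1/8\pi$, equations (23) and (24) give $S=2\pi r_+$ and $M=r_+^4/4$, in agreement with [4,9].

## 3. The relativistic Hamilton-Jacobi equation

Following [14], consider a scalar particle of mass $m_0$ whose action obeys

$$
g^{\mu\nu}\partial_\mu I\,\partial_\nu I+m_0^2=0 .
$$

Put $b=ar'$. By Section 2.2, $a^2$ and $b$ are analytic functions of $r$ at the horizon, and

$$
b=2\kappa(r-r_+)+O\big((r-r_+)^2\big).
$$

In terms of $v=t+\int dr/b$, the metric is regular on the future horizon:

$$
ds^2=-a^2dv^2+\frac{2a^2}{b}\,dv\,dr+r^2d\varphi^2 .
$$

Setting $I=-\omega v+\mathcal R(r)+j\varphi$, we find

$$
\frac{d\mathcal R_\pm}{dr}=\frac{\omega\pm\sqrt{\omega^2-a^2(m_0^2+j^2/r^2)}}{b}. \tag{25}
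$$

The ingoing branch $\mathcal R_-$ is regular, so absorption is unsuppressed. The outgoing branch has a pole with residue $\omega/\kappa$. The usual half-circle prescription gives

$$
\operatorname{Im}I=\frac{\pi\omega}{\kappa}=\frac{\omega}{2T}, \tag{26}
$$

independently of $m_0$ and $j$.

In the static time $t$, the two branches have imaginary parts $\pm\omega/4T$, and their difference is (26). Equation (8) of [4] keeps $\omega/4T$ without normalizing by the ingoing amplitude. This is the known factor-of-two problem of the method [15]. The same omission would give $\exp(\Delta S/2)$ for the BTZ black hole.

We include recoil for $j=0$ by the prescription of [3], which is also the one used in [4]. The energy element $d\omega'$ tunnels out of the member of the family with mass $M-\omega'$. By (24) and (26),

$$
\operatorname{Im}I=\int_0^\omega\frac{d\omega'}{2T(M-\omega')}=\frac{S(M)-S(M-\omega)}2 .
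$$

Since $S\propto M^{1/(z+1)}$, the rate $\Gamma\sim\exp(-2\operatorname{Im}I)$ for $0<\omega<M$ is

$$
\boxed{\;\Gamma\sim\exp(\Delta S),\qquad \Delta S=\frac{(z+1)M}{T}\left[\Big(1-\frac\omega M\Big)^{1/(z+1)}-1\right].\;} \tag{27}
$$

The shooting parameter $w$ does not appear once the rate is expressed through $M$ and $T$.

Equation (27) holds for every black hole of the Theorem. Its derivation uses only a regular horizon and (24), so it also applies to the $z=3$ and BTZ black holes. At $z=1$ it reproduces Eqs. (12)–(13) of [4]. At $z=3$ it corrects Eq. (11) of that paper.

## 4. Concluding remarks

We have shown that vacuum NMG has Lifshitz black holes for all $1<z\le(3+\sqrt5)/2$ and all $z>2+\sqrt3$, and we have obtained their thermodynamics and tunneling rate. Together with the two known solutions, they cover every positive integer exponent, including $z=2$.

For $c\neq0$, equation (23) reads

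$$
S=\Big(2-\frac wc\Big)\frac{\mathrm{Area}}{4G}.
$$

In the range $z>z_+$ and at $z=3$ the coefficient is negative, so the Area/4-law fails. Nevertheless, the coefficient of $\Delta S$ in the rate is one. It therefore cannot serve as the test of the area law proposed in [4]. The departure from thermality measures the dynamical exponent instead:

$$
\ln\Gamma\sim-\frac\omega T\left[1+\frac{z}{2(z+1)}\,\frac\omega M+O\Big(\frac{\omega^2}{M^2}\Big)\right].
$$

The existence theorem is exact, whereas (27) is the leading semiclassical exponent within the standard recoil prescription. It omits greybody factors and any massive gravitons emitted with the particle. We have not proved uniqueness or stability of the solutions. In the window $z_-<z\le z_+$ the Lifshitz point is not a saddle, our argument does not apply, and existence for $z\ne3$ remains open.
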